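\documentclass[reqno,a4paper]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\paragraph}{\subsubsection*}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Disc}{Disc}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\coRP}{\textsf{coRP}}
\newcommand{\MA}{\textsf{MA}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Identity Testing for Algebraic Numbers of Bounded Degree]{Identity Testing for Nested Radicals and Algebraic Numbers of Bounded Degree}
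\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an algebraic circuit for $f\in\ZZ[x_1,\dots,x_k]$ and algebraic numbers $\alpha_1,\dots,\alpha_k$, each of degree at most a constant $d$, we ask whether $f(\alpha_1,\dots,\alpha_k)=0$. The numbers are specified separately. Together they may generate a field of exponential degree and satisfy relations that are not part of the input. The best previous upper bound came from a reduction to PosSLP and lay in the counting hierarchy. We prove that for every $d$ the problem is in $\coNP\cap\MA$. The main step is a certificate of polynomial length for the Galois group of a product of polynomials of bounded degree. For nested square roots $\sqrt{a+b\sqrt c}$ we go further and place the problem in $\coRP$. Both results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

To decide whether a circuit computes the integer zero, one evaluates it modulo a random prime. When the inputs of the circuit are algebraic numbers, this requires a residue for each input, and the residues must satisfy every relation that holds among the inputs. If there are many inputs then the field they generate is too large to write down, and it is not clear how to choose such residues or how to check a proposed choice.

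Balaji, Nosan, Shirmohammadi and Worrell~\cite{BNSW} overcame this difficulty for real radicals of integers. After making the radicands coprime, they show that the Galois group acts transitively on all tuples of conjugates, so that any choice of residues will do. They call this property \emph{joint transitivity}. With it they place Radical Identity Testing (RIT) in $\coNP$, and the case of square roots of primes in $\coRP$, both under the Generalised Riemann Hypothesis (GRH). Their formulation excludes nested radicals, and they identify the reliance on joint transitivity as an obstacle to more general inputs. Indeed, one level of nesting already produces relations that are not multiplicative, such as
\begin{equation}\label{eq:example}
 \sqrt2\,\sqrt{3+\sqrt2}\,\sqrt{3+\sqrt7}=3+\sqrt2+\sqrt7 .
\end{equation}

In this paper we allow any number of arbitrary algebraic inputs, subject only to a fixed bound on the degree of each. This covers all nested radicals with a bounded number of root signs of bounded order, as well as numbers that cannot be expressed in radicals. There is no restriction on the heights of the inputs, on the relations among them, or on the degree of the circuit.

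Our first result places identity testing for such inputs in $\coNP\cap\MA$. It rests on a local-to-global theorem: one can add polynomially many auxiliary numbers, again of bounded degree, so that residues which are consistent \emph{two fields at a time} are consistent on all the original inputs at once. Our second result is a $\coRP$ algorithm for inputs of the form $\sqrt{a+b\sqrt c}$. Here we construct suitable auxiliary numbers efficiently, by solving conics without factoring their coefficients.

We do not settle the problem for inputs of unbounded degree, and for general inputs of bounded degree we obtain certificates rather than an efficient algorithm. Section~\ref{sec:discussion} explains both limitations.

\paragraph{\bf Related Work.}
Bl\"omer~\cite{Blomer91} decided in polynomial time whether a sum of radicals vanishes. Chen and Kao~\cite{CK} and Bl\"omer~\cite{Blomer98} tested circuits of polynomial degree by numerical evaluation at a random conjugate. Roots of unity are treated in~\cite{BPSW}. These methods, like that of~\cite{BNSW}, depend on an explicit description of the relations among the inputs. The results of~\cite{BPSW,BNSW} allow exponents written in binary, so our theorems do not contain them.

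\paragraph{\bf The PosSLP problem.}
Newton iteration and a root separation bound reduce identity testing at arbitrary algebraic numbers to PosSLP, the problem of finding the sign of an integer computed by a circuit~\cite{Tiwari,ABKM}. This gives an upper bound in the counting hierarchy~\cite{ABKM}, recently lowered to $\mathsf{BPP}^{\mathsf{PP}}$ in~\cite{Meiburg}. We know of no better earlier bound for our problems, even for the inputs $\sqrt{a+b\sqrt c}$. Some restriction on nesting is natural: if square roots may be applied to arbitrary gates then the test $x-\sqrt{x^2}=0$ solves PosSLP, and with it the Sum of Square Roots problem.

\paragraph{\bf Computing Galois groups.}
Whether Galois groups can be computed in polynomial time is Problem~3.1 in Lenstra's survey~\cite{Lenstra}, which notes that reducible polynomials cause difficulty even in the abelian case. Under GRH, Arvind and Kurur~\cite{AK} compute the order of the group in $\mathsf{P}^{\#\mathsf{P}}$, with better bounds for solvable and abelian groups. Identity testing needs more than the order, since the complex roots must be matched with the roots modulo $p$. Our auxiliary fields play a role similar to that of the existential variables in short definitions of constraints~\cite{BK}, but they have to be realised by number fields of small discriminant.

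\section{Background and Overview}\label{sec:overview}

\paragraph{Algebraic Circuits.}
Circuits have addition and multiplication gates and integer constants written in binary. The size $s$ of an instance is its total bit-length.

\subsection{Algebraic identity testing}

Fix $d\ge2$. An instance of \emph{$d$-AIT} consists of a circuit for $f\in\ZZ[x_1,\dots,x_k]$ and numbers $\alpha_1,\dots,\alpha_k\in\CC$ of degree at most $d$. Each $\alpha_j$ is given by its minimal polynomial and an isolating rectangle. The question is whether $f(\alpha_1,\dots,\alpha_k)=0$. We may assume that the $\alpha_j$ are algebraic integers, by scaling them and keeping a numerator and a denominator at each gate.

\paragraph{The Nested-RIT problem.}
In this special case $\alpha_j=\sqrt{a_j+b_j\sqrt{c_j}}$, where $a_j,b_j,c_j\in\ZZ$ are written in binary and all square roots take their principal values.

In both problems the value $f(\alpha_1,\dots,\alpha_k)$ has degree $2^{O(s)}$, and its conjugates have absolute value at most $2^{2^{O(s)}}$. Hence, if the value is non-zero,
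\begin{equation}\label{eq:norm}
 \text{its norm has at most $2^{O(s)}$ prime divisors.}
\end{equation}
A ring homomorphism to a field of characteristic $p$ can then send the value to zero only if $p$ is one of these divisors.

\subsection{Number fields and groups}

All number fields lie in $\CC$. We write $\OO_F$ for the ring of integers of $F$, $\Gamma_F$ for $\Gal(\overline\QQ/F)$, and $\Gamma$ for $\Gamma_\QQ$. A field $F$ is given by an integral generator $\theta_F$ with minimal polynomial $g_F$. For fields of bounded degree, splitting fields, Galois groups and intersections are computable in polynomial time~\cite{Lenstra}.

For a finite set $S$ of primes put $w(S)=1+\sum_{p\in S}\log_2p$. If $F$ has bounded degree and is unramified outside $S$, then
\begin{equation}\label{eq:disc}
 \log|\Disc F|=O(w(S))
\end{equation}
by~\cite[Proposition~6]{Serre81}. Minkowski's theorem then provides a generator whose minimal polynomial has bit-length $O(w(S))$. Ramification at infinity is always allowed.

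A \emph{chief factor} of a finite group $K$ is a minimal normal subgroup $T=N/N'$ of a quotient $K/N'$. If $T$ is abelian, we write it additively, with $K$ acting by conjugation. A \emph{derivation} is then a map $\delta:K\to T$ with $\delta(xy)=\delta(x)+x\delta(y)$. For a permutation group one can compute in polynomial time the order, a presentation, a chief series and pointwise stabilisers. One can also find an element mapping one given tuple of points to another, if there is one~\cite{Seress}.

\subsection{The algorithms}

\paragraph{\bf Placing $d$-AIT in $\coNP$.}
Let $L_j$ be the splitting field of the minimal polynomial of $\alpha_j$, and let $L=L_1\cdots L_k$. Put
\[
 H_j=\Gal(L_j/\QQ),\qquad G=\Gal(L/\QQ)\le H_1\times\dots\times H_k .
\]
Each $H_j$ has order at most $n:=d!$. For a finite family $\cF$ of Galois number fields, define the group of \emph{local automorphisms}
\[
 \Loc(\cF)=\Bigl\{\sigma\in\prod_{F\in\cF}\Gal(F/\QQ):\ \sigma_F=\sigma_{F'}\text{ on }F\cap F'\text{ for all }F,F'\in\cF\Bigr\}.
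\]
If $\cF$ contains $L_1,\dots,L_k$, let $K_\cF$ be the projection of $\Loc(\cF)$ to $H_1\times\dots\times H_k$. This group is easy to compute and contains $G$, but it may be larger.

\begin{example}
Let $\cF$ consist of $\QQ(\sqrt{q_1}),\dots,\QQ(\sqrt{q_r})$ and $\QQ(\sqrt{q_1\cdots q_r})$, for distinct primes $q_j$ and $r\ge2$. Then $K_\cF$ has order $2^{r+1}$, while $G$ has order $2^r$. No proper subfamily reveals the difference. Adding the quartic fields $\QQ(\sqrt{q_1\cdots q_{j-1}},\sqrt{q_j})$ for $2\le j\le r$ makes $K_\cF=G$.
\end{example}

We show that such a repair always exists, and that the equality $K_\cF=G$ can be certified by a few Frobenius elements. Once it holds, pairwise consistent residues define a homomorphism on $\OO_L$. Figure~\ref{fig:conp} gives the procedure; its terms are defined in Section~\ref{sec:conp}.

\begin{figure}[t]
\centering
\begin{tabular}{p{0.11\textwidth}p{0.78\textwidth}}
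\hline
\multicolumn{2}{c}{\textbf{Identity Testing for inputs of bounded degree}}\\
\hline
\textbf{Input:} & A circuit for $f$ and algebraic integers $\alpha_1,\dots,\alpha_k$ of degree at most $d$.\\
\textbf{Step 1:} & Guess a family $\cF\supseteq\{L_1,\dots,L_k\}$ of Galois fields of bounded degree, and compute $K_\cF$.\\
\textbf{Step 2:} & Guess a list of primes and a local reduction modulo each. Check that their Frobenius elements pass the generation test for $K_\cF$.\\
\textbf{Step 3:} & Guess one more prime and a local reduction $\varphi$ modulo that prime. Accept if $f(\varphi_{L_1}(\alpha_1),\dots,\varphi_{L_k}(\alpha_k))\ne0$.\\
\hline
\end{tabular}
\caption{A nondeterministic procedure that accepts the non-zero instances.}\label{fig:conp}
\end{figure}

\begin{theorem}\label{th:conp}
For every $d$, the problem $d$-AIT is in $\coNP\cap\MA$. Moreover, generators for the Galois group of a product of rational polynomials of degree at most $d$, as permutations of the complex roots, have a certificate that can be checked in polynomial time. In particular, comparing the order of this group with a given integer is in $\NP\cap\coNP$.
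\end{theorem}

The problem contains identity testing for integer circuits. Replacing $\MA$ by $\NP$ would therefore put polynomial identity testing in $\NP$~\cite{ABKM}.

\paragraph{\bf Placing Nested-RIT in $\coRP$.}
Here we restore joint transitivity by a change of generators. We compute a coprime base $r_1,\dots,r_h$ for the integers $c_j$ and $a_j^2-b_j^2c_j$, and attach a new nested radical to each pair of base elements. These radicals come from points on the conics $u^2=r_jv^2+r_lw^2$, all found over a single field of degree $8$. Identities like~\eqref{eq:example} express the inputs in the new radicals, and the new radicals satisfy no unexpected relations.

\begin{theorem}\label{th:corp}
Nested-RIT is in $\coRP$.
\end{theorem}

\section{The $d$-AIT algorithm}\label{sec:conp}

Let $\cF\supseteq\{L_1,\dots,L_k\}$ be a family of Galois fields of degree at most a constant $D$, and put $\Pi=\prod_{F\in\cF}\Gal(F/\QQ)$. The group $\Pi$ acts on each $\Gal(F/\QQ)$ by left multiplication. For each pair $F,F'$ it also acts on $\Gal(F\cap F'/\QQ)$ by $x\mapsto\sigma_Fx\sigma_{F'}^{-1}$. The pointwise stabiliser of the identity elements in the sets of the second kind is $\Loc(\cF)$. So $\Loc(\cF)$ and $K_\cF$ are computable in polynomial time.

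Let $p$ be a prime not dividing $\Delta=\prod_{F\in\cF}\Disc(g_F)$, and let $q=p^{D!}$. The homomorphisms $\OO_F\to\FF_q$ correspond to the roots of $g_F$ in $\FF_q$, and $\Gal(F/\QQ)$ permutes them simply transitively. A \emph{local reduction} modulo $p$ is a family of homomorphisms $\varphi_F:\OO_F\to\FF_q$, for $F\in\cF$, such that $\varphi_F$ and $\varphi_{F'}$ always agree on $\OO_{F\cap F'}$. It suffices to check agreement on $\ZZ[\theta_F]\cap F'$, whose index in $\OO_{F\cap F'}$ is prime to $p$. The \emph{Frobenius element} of $\varphi$ is the tuple $\tau\in H_1\times\dots\times H_k$ defined by $\varphi_{L_j}(\tau_jx)=\varphi_{L_j}(x)^p$.

\begin{lemma}\label{lem:reduction}
Let $p\nmid\Delta$.
\begin{enumerate}
\item A local reduction modulo $p$ exists and can be found in randomised polynomial time.
\item Its Frobenius element is conjugate in $K_\cF$ to a Frobenius element of $p$ in $G$.
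\item If $K_\cF=G$, then for every local reduction the maps $\varphi_{L_1},\dots,\varphi_{L_k}$ extend to a homomorphism $\OO_L\to\FF_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Galois group of the compositum of $\cF$ has exponent dividing $D!$. So the ring of integers of the compositum has a homomorphism $\Phi$ to $\FF_q$. Every family of homomorphisms $\OO_F\to\FF_q$ equals $(\Phi\circ\sigma_F)_F$ for a unique $\sigma\in\Pi$, and it is a local reduction exactly when $\sigma\in\Loc(\cF)$. In that case its Frobenius element is that of $\Phi$ conjugated by $\sigma$, which gives~(2). If $\sigma$ projects to $\gamma\in G$, then $\Phi\circ\gamma$ is the extension required in~(3).

For~(1), choose arbitrary roots of the $g_F$, giving a family $\psi$. For each pair compute $x_{F,F'}\in\Gal(F\cap F'/\QQ)$ with $\psi_F\circ x_{F,F'}=\psi_{F'}$ on $\OO_{F\cap F'}$. Then $\psi\circ\pi$ is a local reduction if and only if $\pi\in\Pi$ maps each identity element to the corresponding $x_{F,F'}$. Such a $\pi$ exists and can be computed.
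\end{proof}

\subsection{Proof of correctness}\label{sec:correct}

Write $K=K_\cF$. Since $\Gal(L_iL_j/\QQ)$ consists of all pairs of automorphisms that agree on $L_i\cap L_j$,
\begin{equation}\label{eq:pairs}
 \text{$G$ and $K$ have the same projection to any two coordinates.}
\end{equation}
To certify that $G=K$ we have elements of $G$ known only up to conjugacy in $K$. This is a question of invariable generation, for which linear criteria are familiar; compare~\cite{KLS,DL}.

Fix a chief series of $K$. For an abelian factor $T=N/N'$ in this series, call a derivation $K\to T$ \emph{full} if its restriction to $N$ is the quotient map. Elements $\tau^{(1)},\dots,\tau^{(m)}\in K$ \emph{pass the generation test} if no abelian factor $T$ in the series has a full derivation $\delta$ with
\begin{equation}\label{eq:test}
 \delta(\tau^{(i)})\in(\tau^{(i)}-1)T\qquad\text{for all }i .
\end{equation}
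Given a presentation of $K$, these are systems of linear equations over prime fields, whose unknowns are the values of $\delta$ on the generators. The test therefore runs in polynomial time.

A derivation defines an affine action $x\cdot v=xv+\delta(x)$ of $K$ on $T$. Condition~\eqref{eq:test} says that each $\tau^{(i)}$ has a fixed point, so it depends only on conjugacy classes.

\begin{lemma}\label{lem:sound}
If each $\tau^{(i)}$ is conjugate in $K$ to an element of $G$, and the $\tau^{(i)}$ pass the generation test, then $G=K$.
\end{lemma}

\begin{proof}
Suppose $G\ne K$. Choose a factor $T=N/N'$ of the series with $GN=K$ and $GN'\ne K$. Let $Q=K/N'$ and let $H$ be the image of $G$ in $Q$. Then $Q=TH$ and $H\neq Q$.

Suppose first that $T$ is abelian. Then $H\cap T$ is normal in $TH=Q$, so it is trivial. The map $th\mapsto t$ gives a full derivation that vanishes on $G$. Every element of $G$ fixes $0$ in the affine action, so~\eqref{eq:test} holds. This contradicts the test.

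Now suppose that $T$ is non-abelian. The elements of $K$ that are trivial in the first $j$ coordinates form a normal series as $j$ varies, and its $j$-th factor is centralised by the kernel of the $j$-th projection. By the Jordan--H\"older theorem, every chief factor of $K$ is centralised by one of these kernels. Together with~\eqref{eq:pairs}, this gives
\begin{equation}\label{eq:cent}
 H(C\cap C')=Q
\end{equation}
whenever $C$ and $C'$ are centralisers in $Q$ of chief factors of $Q$.

Take $C$ to be the centraliser of $T$. Since $HC=Q$, the subgroup $H\cap T$ is again normal and hence trivial. Put $C'=T(H\cap C)$. This is a normal subgroup with $H\cap C'=H\cap C$, and
\[
 Q/C'\cong H/(H\cap C)\cong Q/C .
\]
In $Q/C$ the image of $T$ is a minimal normal subgroup with trivial centraliser. Hence $C'$ is also the centraliser of a chief factor of $Q$. By~\eqref{eq:cent}, the three groups $C\cap C'$, $C$ and $C'$ all have index $[H:H\cap C]$ in $Q$. So $C=C'\supseteq T$, which is impossible for non-abelian $T$.
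\end{proof}

\subsection{Choice of the auxiliary fields}\label{sec:fields}

The following local-to-global statement is the core of the paper.

\begin{proposition}\label{prop:local}
There is a family $\cF\supseteq\{L_1,\dots,L_k\}$ of Galois fields with $K_\cF=G$. Its members have degree at most a constant $D=D(d)$, and its total bit-length is polynomial in $s$.
\end{proposition}

The idea is to move from the natural homomorphism $\Gamma\to G$ to the trivial one through a chain of homomorphisms, changing one chief factor at a time. Consecutive homomorphisms will be so close that a local automorphism which behaves correctly on one must behave correctly on the next. We need two lemmas, proved in Appendix~\ref{app:conp}. Put $\lambda=\lceil\log_2n\rceil$.

\begin{lemma}[Short normal series]\label{lem:series}
Let $U\le H_1\times\dots\times H_k$ and let $R$ be normal in $U$. There are normal subgroups $R=R_0\ge\dots\ge R_\lambda=1$ of $U$ such that each $R_i/R_{i+1}$ is a direct product of at most $k$ minimal normal subgroups of $U/R_{i+1}$, each of order at most $n$.
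\end{lemma}

Homomorphisms on $\Gamma_E$ are always continuous. We call one \emph{unramified outside $S$} if the fixed field of its kernel is unramified over $\QQ$ outside $S$. In the next two lemmas, \emph{bounded} means bounded in terms of $n$ and $[E:\QQ]$. \emph{Polynomial} means polynomial in $k$ and $w(S)$ when $n$ and $[E:\QQ]$ are fixed.

\begin{lemma}[Lifting]\label{lem:lift}
Let $R$ be normal in $G$ and let $\bar\rho:\Gamma_E\to G/R$ be unramified outside $S$. There is a field $E'\supseteq E$ of bounded degree such that the restriction of $\bar\rho$ lifts to a homomorphism $\Gamma_{E'}\to G$. The lift is unramified outside a set $S'\supseteq S$ with $w(S')$ polynomial.
\end{lemma}

The point of this lemma is that the degree of $E'$ does not depend on $k$, although there may be an obstruction to lifting in every coordinate.

Let $\rho=(\rho_1,\dots,\rho_k):\Gamma_E\to G$ be a homomorphism. Its \emph{fields} are $F_1,\dots,F_k$, where $F_j$ is the Galois closure over $\QQ$ of the fixed field of $\ker\rho_j$. They contain $E$ and have bounded degree. Suppose that they belong to $\cF$, and let $\sigma\in\Loc(\cF)$. The automorphisms $\sigma_{F_j}$ agree on $E$. Choose $\gamma\in\Gamma$ that agrees with them on $E$, and choose $\gamma_j\in\Gamma$ extending $\sigma_{F_j}$. We say that $\sigma$ \emph{respects} $\rho$ if
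\[
 \bigl(\rho_1(\gamma^{-1}\gamma_1),\dots,\rho_k(\gamma^{-1}\gamma_k)\bigr)\in G .
\]
The tuple does not depend on the choice of the $\gamma_j$. A different $\gamma$ multiplies it by an element of $\rho(\Gamma_E)\le G$. So the notion is well defined.

A family $\cF$ \emph{links} two homomorphisms to $G$ if it contains their fields, and every $\sigma\in\Loc(\cF)$ respects both or neither. Linking is transitive and persists when $\cF$ is enlarged. Moreover, $\rho$ and its restriction to $\Gamma_{E'}$, for $E'\supseteq E$, are linked by any family containing the fields of both. Indeed, elements $\gamma,\gamma_j$ chosen for the restriction also serve for $\rho$.

Let $G=G_0\ge\dots\ge G_\lambda=1$ be given by Lemma~\ref{lem:series} with $U=R=G$.

\begin{lemma}\label{lem:link}
Let $\rho,\rho':\Gamma_E\to G$ be unramified outside $S$ and congruent modulo $G_i$. Then they are linked by a family of polynomially many fields of bounded degree, all unramified outside a set $S'$ with $w(S')$ polynomial.
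\end{lemma}

\begin{proof}
We use downward induction on $i$. If $i=\lambda$ then $\rho=\rho'$ and the fields of $\rho$ suffice.

Let $i<\lambda$, and use bars for images in $G/G_{i+1}$. Write $G_i/G_{i+1}=T_1\times\dots\times T_h$ as in Lemma~\ref{lem:series}; we may assume $h\ge1$. There are unique maps $c_j:\Gamma_E\to T_j$ with
\[
 \bar\rho'(x)=c_1(x)\cdots c_h(x)\,\bar\rho(x).
\]
Since $\bar\rho$ and $\bar\rho'$ are homomorphisms and each $T_j$ is normal, we have
\[
 c_j(xy)=c_j(x)\,\bar\rho(x)c_j(y)\bar\rho(x)^{-1}.
\]
It follows that each hybrid
\[
 \bar\rho^{(j)}(x)=c_1(x)\cdots c_j(x)\,\bar\rho(x),\qquad 0\le j\le h,
\]
is a homomorphism, unramified outside $S$. It also follows that the fibres of $c_j$ are the left cosets of a subgroup $\Gamma_{M_j}$ of $\Gamma_E$. The field $M_j$ is unramified outside $S$ and $[M_j:E]\le|T_j|\le n$. On $\Gamma_{M_j}$ the hybrids $\bar\rho^{(j-1)}$ and $\bar\rho^{(j)}$ coincide.

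For $0<j<h$, apply Lemma~\ref{lem:lift} to $\bar\rho^{(j)}$ to obtain a lift $\rho^{(j)}:\Gamma_{E_j}\to G$. Put $\rho^{(0)}=\rho$, $\rho^{(h)}=\rho'$ and $E_0=E_h=E$. Each lift starts from the same field $E$, so the degrees do not accumulate as $j$ grows.

Over the field $E_{j-1}E_jM_j$, which has bounded degree, the restrictions of $\rho^{(j-1)}$ and $\rho^{(j)}$ are congruent modulo $G_{i+1}$. By induction they are linked by a family of the required kind. Take the union of these $h\le k$ families and add the fields of all the $\rho^{(j)}$. This links $\rho^{(j-1)}$ to $\rho^{(j)}$ for every $j$, and hence $\rho$ to $\rho'$. The induction has at most $\lambda$ levels, so all bounds remain of the stated form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $S$ be the set of primes ramified in $L$; then $w(S)=O(s)$. Apply Lemma~\ref{lem:link} with $i=0$ and $E=\QQ$ to the natural map $\rho:\Gamma\to G$ and the trivial map. Every local automorphism $\sigma$ of the resulting family respects the trivial map, so it respects $\rho$. The fields of $\rho$ are $L_1,\dots,L_k$, and taking $\gamma=1$ gives $(\sigma_{L_1},\dots,\sigma_{L_k})\in G$. The bound on the bit-length follows from~\eqref{eq:disc}.
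\end{proof}

\subsection{Choice of the primes}

We use the following unconditional theorem of Lagarias, Montgomery and Odlyzko~\cite[Theorem~1.1]{LMO}. There is an absolute constant $A$ such that, for every Galois number field $M$, each conjugacy class of $\Gal(M/\QQ)$ is the Frobenius class of an unramified prime $p\le2|\Disc M|^A$. We apply it only to fields of bounded degree, which is why GRH is not needed.

\begin{lemma}\label{lem:complete}
Let $\cF$ be as in Proposition~\ref{prop:local}. There is a list of polynomially many primes $p\nmid\Delta$, of polynomial bit-length, such that the Frobenius elements of any local reductions modulo these primes pass the generation test.
\end{lemma}

\begin{proof}
Here $K=G$. Fix an abelian factor $T$ of the chief series. The full derivations that satisfy~\eqref{eq:test} for the primes chosen so far form an affine space of polynomial dimension, or the empty set. It suffices to show that any one of them, say $\delta$, can be excluded by a further prime, since the dimension then drops.

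Because $\delta$ is full, its affine action on $T$ is transitive. By Jordan's theorem some $g\in G$ has no fixed point. The kernel of the action has a fixed field $M\subseteq L$ of degree at most $n!$. Let $P$ be the product of the odd primes dividing $\Delta$, and put $M'=M(\sqrt{-1},\sqrt P)$. The primes that ramify in $M'$ are exactly those dividing $2\Delta$. By~\eqref{eq:disc} and the theorem above, some prime $p\nmid2\Delta$ of polynomial bit-length has Frobenius class in $\Gal(M/\QQ)$ equal to the class of $g$. By Lemma~\ref{lem:reduction}(2), this prime excludes $\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:conp}}

All checks in Figure~\ref{fig:conp} take polynomial time. If Step~2 succeeds, then $K_\cF=G$ by Lemmas~\ref{lem:reduction}(2) and~\ref{lem:sound}. By Proposition~\ref{prop:local} and Lemma~\ref{lem:complete}, it succeeds for some guess of polynomial length. This proves the statements about Galois groups.

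Suppose that Step~2 has succeeded. By Lemma~\ref{lem:reduction}(3), the element computed in Step~3 is the image of $y=f(\alpha_1,\dots,\alpha_k)$ under a homomorphism $\OO_L\to\FF_q$. If $y=0$, this image is zero. If $y\ne0$, then by~\eqref{eq:norm} all but $2^{O(s)}$ primes are coprime to $\Delta$ and give a non-zero image. For a suitable constant $c$, this accounts for at least $9/10$ of the primes below $2^{cs}$. Hence $d$-AIT is in $\coNP$.

For membership in $\MA$, Merlin supplies the guesses of Steps~1 and~2. Arthur checks them, picks a random prime $p\nmid\Delta$ below $2^{cs}$, and finds a local reduction by Lemma~\ref{lem:reduction}(1). He accepts if the circuit evaluates to zero. \qed

\section{The Nested-RIT algorithm}\label{sec:corp}

Write $\beta_i=a_i+b_i\sqrt{c_i}$, so that $\alpha_i=\sqrt{\beta_i}$. Inputs with $\beta_i=0$ are replaced by the constant $0$. Apply factor refinement~\cite{BDS} to the odd parts of the non-zero integers among $|c_i|$ and $|a_i^2-b_i^2c_i|$, and discard the base elements that are perfect squares. This leaves odd, pairwise coprime, non-square integers $r_1,\dots,r_h>1$. Let $r_0$ be the least odd prime dividing none of them, and put
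\[
 r=r_0r_1\cdots r_h,\qquad \zeta=e^{2\pi\sqrt{-1}/8},\qquad E=\QQ(\zeta,\sqrt r).
\]
The rational numbers that are squares in $E$ are generated, modulo rational squares, by $-1$, $2$ and $r$. So $r_1,\dots,r_h$ are independent in $E^*/E^{*2}$. A \emph{subproduct} is a product of distinct members of $\{r_1,\dots,r_h\}$. Each non-zero $c_i$ and $a_i^2-b_i^2c_i$ is a subproduct times a square of $E$.

\begin{proposition}\label{prop:conics}
In randomised polynomial time one can find, for all $1\le j<l\le h$, elements $u,v,w\in E^*$ with $u^2=r_jv^2+r_lw^2$.
\end{proposition}

The proof uses two lemmas, proved in Appendix~\ref{app:corp}. The first is the lattice method for Legendre's equation~\cite{CR}, carried out over $\ZZ[\zeta]$. The second supplies an auxiliary modulus. The use of an auxiliary prime to avoid factoring goes back to Pollard and Schnorr~\cite{PS}; see also~\cite{Castel}.

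\begin{lemma}\label{lem:legendre}
Let $a,b,c$ be pairwise coprime non-zero integers. Given $k_a,k_b,k_c\in\ZZ[\zeta]$ such that $a\mid bk_a^2+c$, $b\mid ck_b^2+a$ and $c\mid ak_c^2+b$, one can find a non-trivial zero of $aX^2+bY^2+cZ^2$ over $\QQ(\zeta)$ in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:modulus}
Given an odd $r>1$ and an integer $a$ coprime to $r$, one can find in randomised polynomial time one or two distinct odd primes, none congruent to $1$ modulo $8$, whose product $m$ satisfies $m\equiv a\pmod r$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:conics}]
Put $x=r_j$, $y=r_l$ and $z=r/(xy)$. By Lemma~\ref{lem:modulus}, choose $m$ with
\[
 m\equiv y\pmod x,\qquad m\equiv x\pmod y,\qquad m\equiv1\pmod z .
\]
For each prime $p\mid m$ we have $\ZZ[\zeta]/(p)\cong\FF_{p^2}\times\FF_{p^2}$. So every rational integer has a square root in $\ZZ[\zeta]/(m)$, and we can compute it. Lemma~\ref{lem:legendre} therefore applies to the triples $(x,y,-m)$ and $(1,z,-m)$, in both cases with $k_a=k_b=1$. Neither $-xy$ nor $-z$ is a square in $\QQ(\zeta)$, so the last coordinates of the two zeros do not vanish. We obtain $X,Y,U,W\in\QQ(\zeta)$ with
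\[
 xX^2+yY^2=m=U^2+zW^2 .
\]
Put $V=W\sqrt r/(xy)\in E$, so that $xyV^2=zW^2$. Then
\[
 m^2=(xX^2+yY^2)(U^2+xyV^2)=x(XU+yYV)^2+y(YU-xXV)^2 .
\]
Both terms on the right are non-zero, because $x$ and $y$ are not squares in $E$.
\end{proof}

With these solutions define
\[
 g_{jl}=u+v\sqrt{r_j}\quad(j<l),\qquad g_{jj}=\sqrt{r_j}.
\]
In either case the norm of $g_{jl}$ from $E(\sqrt{r_j})$ to $E$ is $r_lw_{jl}^2$ for some $w_{jl}\in E^*$. For $j=l$ we take $w_{jj}=\sqrt{-1}$.

Let $M=E(\sqrt{r_1},\dots,\sqrt{r_h})$. An element of $M^*$ is \emph{explicit} if it is given as a product of polynomially many factors of polynomial bit-length, each lying in a field $E(\sqrt x,\sqrt y)$ for some subproducts $x,y$.

\begin{lemma}\label{lem:rewrite}
For each $i$ one can compute in polynomial time an element $e_i\in E^*$, an explicit $\mu_i\in M^*$ and a set $J_i$ of pairs $j\le l$ such that
$\beta_i=e_i\,\mu_i^2\prod_{(j,l)\in J_i}g_{jl}$.
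\end{lemma}

\begin{proof}
Write $\beta\sim\beta'$ if $\beta/\beta'\in E^*M^{*2}$. For subproducts $x\ne1$ and $y$, let $\cN(x,y)$ be the set of all $\beta=u+v\sqrt x$ with $u,v\in E$ and $u^2-xv^2=yw^2$ for some $w\in E^*$. We use three rules, which are classical in the theory of the R\'edei symbol~\cite{Stevenhagen}.

First, $\cN(x,y)\,\cN(x,y')\subseteq\cN(x,y'')$, where $y''$ is the subproduct equal to $yy'$ modulo squares.

Second, if $\beta\in\cN(x,1)$ then $\beta\sim1$. Indeed, choosing the sign of $w$ so that $u+w\ne0$, we have
\begin{equation}\label{eq:denest}
 2(u+w)\,\beta=(u+w+v\sqrt x)^2 .
\end{equation}

Third, if $\beta\in\cN(x,y)$ with $y\ne1$, then $v\ne0$ and $\beta^*=u+w\sqrt y$ lies in $\cN(y,x)$. We have $\beta^*\sim\beta$, because
\begin{equation}\label{eq:flip}
 2\beta\beta^*=(u+v\sqrt x+w\sqrt y)^2 .
\end{equation}

If $\beta_i\in E$ there is nothing to prove. Otherwise $\beta_i\in\cN(x,y)$ for some subproducts $x\ne1$ and $y$. For $j>l$ set $g_{jl}=g_{lj}^*$, so that $g_{jl}\in\cN(r_j,r_l)$ for all $j,l$. For each $r_j\mid y$ put
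\[
 \eta_j=\prod_{r_l\mid x}g_{jl}\in\cN(r_j,x).
\]
Then $\eta_j^*\in\cN(x,r_j)$, so $\beta_i\prod_{r_j\mid y}\eta_j^*$ lies in $\cN(x,1)$. Hence
\[
 \beta_i\sim\prod_{r_j\mid y}\eta_j^*\sim\prod_{r_j\mid y}\ \prod_{r_l\mid x}g_{jl}.
\]
Finally replace $g_{jl}$ by $g_{lj}$ where $j>l$, and absorb repeated factors into the square. We have used~\eqref{eq:denest} and~\eqref{eq:flip} polynomially many times, each time on elements of polynomial bit-length. Collecting their factors gives $e_i$ and $\mu_i$.
\end{proof}

The next lemma is also proved in Appendix~\ref{app:corp}.

\begin{lemma}\label{lem:squares}
Given elements of $E^*$, one can compute in polynomial time a basis for their linear relations in the $\FF_2$-vector space $E^*/E^{*2}$.
\end{lemma}

Use it to select $t_1,\dots,t_b$ among the $e_i$ so that $r_1,\dots,r_h,t_1,\dots,t_b$ is a basis for the span of the $r_j$ and the $e_i$ in $E^*/E^{*2}$. Our new generators are
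\begin{equation}\label{eq:gens}
 \zeta,\quad\sqrt r,\quad\sqrt{r_j}\ \ (1\le j\le h),\quad\sqrt{t_j}\ \ (1\le j\le b),\quad\sqrt{g_{jl}}\ \ (1\le j\le l\le h).
\end{equation}

\begin{lemma}[Joint transitivity]\label{lem:indep}
Each square root in~\eqref{eq:gens} has degree $2$ over the field generated by the preceding generators.
\end{lemma}

\begin{proof}
Let $M'=M(\sqrt{t_1},\dots,\sqrt{t_b})$. By Kummer theory we need only show that $\prod_{(j,l)\in J}g_{jl}=\xi^2$, with $\xi\in M'$ and $J$ a set of pairs $j\le l$, forces $J=\emptyset$.

For any $\varepsilon\in\{0,1\}^h$ there is $\sigma\in\Gal(M'/E)$ with $\sigma\sqrt{r_j}=(-1)^{\varepsilon_j}\sqrt{r_j}$ for all $j$. Since $\sigma^2=1$, the element $\kappa=\sigma(\xi)/\xi$ satisfies $\kappa\,\sigma(\kappa)=1$. Define
\[
 \kappa_{jl}=\begin{cases}1&\text{if }\varepsilon_j=0,\\ w_{jl}\sqrt{r_l}/g_{jl}&\text{if }\varepsilon_j=1.\end{cases}
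\]
If $\varepsilon_j=1$ then $g_{jl}\,\sigma(g_{jl})=r_lw_{jl}^2$. So in both cases
\[
 \kappa_{jl}^2=\sigma(g_{jl})/g_{jl}\qquad\text{and}\qquad\kappa_{jl}\,\sigma(\kappa_{jl})=(-1)^{\varepsilon_j\varepsilon_l}.
\]
Thus $\kappa=\pm\prod_J\kappa_{jl}$, and $\sum_J\varepsilon_j\varepsilon_l$ is even for every $\varepsilon$. Taking $\varepsilon$ with one non-zero entry shows that $J$ contains no pair $(j,j)$. Taking two non-zero entries then shows that $J$ is empty.
\end{proof}

\begin{figure}[t]
\centering
\begin{tabular}{p{0.11\textwidth}p{0.78\textwidth}}
\hline
\multicolumn{2}{c}{\textbf{Identity Testing for nested square roots}}\\
\hline
\textbf{Input:} & A circuit for $f$ and integers $a_i,b_i,c_i$ for $1\le i\le k$.\\
\textbf{Step 1:} & Compute $r_0,\dots,r_h$ and the elements $g_{jl}$.\\
\textbf{Step 2:} & Express each $\alpha_i$ by a circuit in the generators~\eqref{eq:gens}.\\
\textbf{Step 3:} & Pick a random prime $p$ and any solution in $\FF_{p^4}$ of the equations defining the generators.\\
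\textbf{Step 4:} & Evaluate $f$ at the resulting values of the $\alpha_i$, and report whether the result is zero.\\
\hline
\end{tabular}
\caption{A randomised procedure for Nested-RIT.}\label{fig:corp}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{th:corp}]
The algorithm is shown in Figure~\ref{fig:corp}. By Lemmas~\ref{lem:rewrite} and~\ref{lem:squares}, we can write each $\alpha_i$, up to sign, as an explicit element of $M$ times a product of generators. Every factor is a non-zero algebraic number of bounded degree and polynomial bit-length. Each can therefore be approximated with exponentially small relative error, and this determines the sign.

Let $\Delta$ be twice a common denominator for the rational coefficients in these expressions and in the radicands of~\eqref{eq:gens}. It has polynomial bit-length. Let $R$ be the ring generated by~\eqref{eq:gens} over $\ZZ[1/\Delta]$; it contains every $\alpha_i$. By Lemma~\ref{lem:indep}, $R$ is presented by the equation $\zeta^4+1=0$ and one monic quadratic equation for each square root. So, for $p\nmid\Delta$, any solution of these equations in characteristic $p$ defines a homomorphism on $R$. Values for $\zeta$, $\sqrt r$ and the $\sqrt{r_j}$ exist in $\FF_{p^2}$. The remaining radicands then lie in $\FF_{p^2}$ and have square roots in $\FF_{p^4}$. All these roots can be found in randomised polynomial time.

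If $f(\alpha_1,\dots,\alpha_k)=0$, then Step~4 always obtains zero. Otherwise, by~\eqref{eq:norm}, it obtains a non-zero value for at least $9/10$ of the primes below $2^{cs}$, for a suitable constant $c$. The output of each randomised subroutine can be verified. If one of them fails within its time bound, we report zero. The error is therefore one-sided, and with enough repetitions its probability is below $1/2$.
\end{proof}

\section{Discussion}\label{sec:discussion}

For inputs of bounded degree, joint transitivity can be replaced by pairwise consistency on a larger family of fields. That family depends only on the inputs. Once it is known, every circuit in those inputs can be tested in randomised polynomial time.

\paragraph{\bf Finding the auxiliary fields.}
The proof of Lemma~\ref{lem:lift} uses the Hasse principle for Brauer groups, and generators of class groups of fields with large discriminant. We do not know how to make it constructive in polynomial time. Proposition~\ref{prop:conics} avoids class groups because all its lattice reduction takes place over the fixed ring $\ZZ[\zeta]$. Whether $d$-AIT is in $\coRP$ for every $d$ remains open.

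\paragraph{\bf Inputs of unbounded degree.}
Each level of the induction in Lemma~\ref{lem:link} enlarges the base field and multiplies the number of auxiliary fields. When $d$ is part of the input there may be polynomially many levels, and the certificate is no longer short. Our results give no new bound in that case.

\appendix

\section{Proofs deferred from Section~\ref{sec:conp}}\label{app:conp}

\subsection{Short normal series}

\begin{proof}[Proof of Lemma~\ref{lem:series}]
Let $U_j$ be the $j$-th projection of $U$. Take a chief series $U_j=U_{j,0}\ge\dots\ge U_{j,\lambda}=1$, padded at the end with trivial groups, and put $R_i=R\cap\prod_jU_{j,i}$.

The group $N=R_i/R_{i+1}$ embeds in $\prod_jU_{j,i}/U_{j,i+1}$, compatibly with conjugation by $U$. Its image in each factor is normal in $U_j/U_{j,i+1}$, so it is trivial or the whole factor. Hence $N$ has at most $k$ subgroups $N_j$, invariant under $U$ and with trivial intersection, such that each $N/N_j$ is a chief factor of $U$ of order at most $n$.

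Pass to a minimal subfamily with trivial intersection, and let $T_j$ be the intersection of $N$ with all its members other than $N_j$. Then $T_j$ is non-trivial and invariant, and $T_j\cap N_j=1$. So $T_j$ maps isomorphically onto $N/N_j$. It follows that $N\to\prod_jN/N_j$ is an isomorphism and that $N$ is the direct product of the $T_j$.
\end{proof}

\subsection{Lifting over an extension of bounded degree}

The argument is a quantitative form of the classical fact that a number field acquires cohomological dimension one when all its local degrees are made infinitely divisible~\cite[II, \S3.3]{SerreGC}.

Let $\QQ_S$ be the maximal extension of $\QQ$ unramified outside $S$. For a number field $M\subseteq\QQ_S$ put $\Gamma_{M,S}=\Gal(\QQ_S/M)$. If $M$ is totally imaginary and $\ell\in S$, the following hold.
\begin{itemize}
\item[(a)] The group $\Gamma_{M,S}$ has $\ell$-cohomological dimension at most $2$~\cite[(8.3.18)]{NSW}. Consequently, for a finite module of $\ell$-power order, corestriction from any open subgroup is surjective on $H^2$~\cite[I, \S3.3]{SerreGC}.
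\item[(b)] If the primes above $S$ generate the class group of $M$, then $H^2(\Gamma_{M,S},\mu_\ell)$ embeds in the sum of the Brauer groups of the completions of $M$ at the primes above $S$. This follows from the Kummer sequence and~\cite[(8.3.11)]{NSW}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Let $U\le G$ be minimal among the subgroups that map onto the image of $\bar\rho$. Then $U\cap R$ lies in the Frattini subgroup of $U$, so it is nilpotent. Apply Lemma~\ref{lem:series} to $U$ and $R_0=U\cap R$, and regard $\bar\rho$ as a map to $U/R_0$. As $\lambda$ is bounded, it suffices to lift a homomorphism $\Gamma_{E,S}\to U/R_i$ to $U/R_{i+1}$, with bounds of the stated form.

By nilpotency, $R_i/R_{i+1}=T_1\times\dots\times T_h$, where $h\le k$ and each $T_j$ is a module of order at most $n$ and prime exponent $\ell_j$. Adjoin to $E$ the roots of unity of order $4\cdot n!$. Then put
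\[
 \nu=n!\,[E:\QQ],\qquad m=n!\,\nu!,
\]
and add to $S$ all primes up to $m$. The obstruction to lifting is a tuple of classes $o_j\in H^2(\Gamma_{E,S},T_j)$.

Let $E_j$ be the fixed field of the kernel of the action on $T_j$. It is Galois over $E$ and has degree at most $\nu$ over $\QQ$. Over $E_j$ the module $T_j$ is a sum of copies of $\mu_{\ell_j}$. By~(a), $o_j$ is the corestriction of a class in $H^2(\Gamma_{E_j,S},T_j)$.

Let $P$ be the product of the primes in $S$. Put
\[
 E'=E(P^{1/m}),\qquad M_j=E_jE' .
\]
These fields lie in $\QQ_S$ and have bounded degree, and $E'$ is the same for all $j$. At a prime above $S$, the ramification index of $M_j$ over $\QQ$ is a multiple of $m$, while that of $E_j$ divides $\nu!$. So every local degree of $M_j/E_j$ above $S$ is a multiple of $n!$, and hence of $\ell_j$.

By~\eqref{eq:disc} and Minkowski's bound, the class group of $M_j$ has order $2^{O(w(S))}$ and is generated by primes of norm $2^{O(w(S))}$. It is thus generated by $O(w(S))$ of these primes. Let $S'$ consist of $S$ and the rational primes below the chosen generators, for all $j$. Then $w(S')=O(k\,w(S)^2)$.

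We claim that the map
\[
 H^2(\Gamma_{E_j,S},T_j)\to H^2(\Gamma_{M_j,S'},T_j)
\]
is zero. It suffices to treat $\mu_{\ell_j}$ in place of $T_j$. At primes above $S$, restriction multiplies the local invariants by the local degrees, so it kills them. At primes above $S'\setminus S$, the local class is inflated from the unramified quotient $\widehat\ZZ$, and $H^2(\widehat\ZZ,\mu_{\ell_j})=0$. The claim now follows from~(b).

Since $E_j/E$ is Galois, the double coset formula writes the image of $o_j$ in $H^2(\Gamma_{E',S'},T_j)$ as a sum of corestrictions from $M_j$ of classes that come from $H^2(\Gamma_{E_j,S},T_j)$. By the claim, this image is zero for every $j$. Hence a lift exists on $\Gamma_{E',S'}$.
\end{proof}

\section{Proofs deferred from Section~\ref{sec:corp}}\label{app:corp}

\subsection{Legendre's equation}

\begin{proof}[Proof of Lemma~\ref{lem:legendre}]
Let $\Lambda$ be the set of $(X,Y,Z)\in\ZZ[\zeta]^3$ with
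\[
 Y\equiv k_aZ\pmod a,\qquad Z\equiv k_bX\pmod b,\qquad X\equiv k_cY\pmod c .
\]
The bilinear form $B=(aXX'+bYY'+cZZ')/(abc)$ takes values in $\ZZ[\zeta]$ on $\Lambda$. The ring $\ZZ[\zeta]$ is principal and $\ZZ[\zeta]^3/\Lambda\cong\ZZ[\zeta]/(abc)$, so the determinant of $B$ on $\Lambda$ is a unit. Hence $B$ is isotropic at every odd prime, and it is isotropic at the complex places. There is just one prime above $2$, and a ternary form is anisotropic at an even number of places. By the Hasse--Minkowski theorem, $B$ is isotropic over $\QQ(\zeta)$.

Give $\Lambda$ the Euclidean norm
\[
 \|(X,Y,Z)\|^2=\frac1{|abc|}\sum_\iota\bigl(|a||\iota X|^2+|b||\iota Y|^2+|c||\iota Z|^2\bigr),
\]
where $\iota$ runs over the two embeddings of $\QQ(\zeta)$ up to complex conjugation. The lattice has rank $12$. Its index in $\ZZ[\zeta]^3$ is $|abc|^4$ and the weights scale volumes by $|abc|^{-4}$, so its covolume is an absolute constant. Also $|\iota B(v,v')|\le\|v\|\,\|v'\|$.

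Compute an LLL-reduced basis. The product of the lengths of its vectors is bounded by an absolute constant. If some basis vector $v$ has $\|v\|<1$, then all conjugates of the algebraic integer $B(v,v)$ have absolute value below $1$, so $v$ is a zero. Otherwise all basis vectors have bounded length. Choose three that are independent over $\QQ(\zeta)$. Their Gram matrix under $B$ belongs to a fixed finite set and defines an isotropic form. A search of bounded length finds a zero.
\end{proof}

\subsection{The auxiliary modulus}

We use the following consequence of~\cite[Corollary~1.4]{TZ}. There is an absolute constant $C$ such that each $q\ge2$ has at most one \emph{exceptional} character $\chi$ modulo $q$, which is real and non-trivial, with the following property. Call a reduced class $b$ modulo $q$ \emph{rich} if there is no exceptional character or if $\chi(b)=-1$. Then every rich class contains at least $X/(2\varphi(q)\log X)$ primes up to $X=q^C$.

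\begin{proof}[Proof of Lemma~\ref{lem:modulus}]
Take $q=8r$ and write classes as pairs of residues modulo $8$ and modulo $r$. A random integer up to $X$ in a rich class is prime with probability $\Omega(1/\log r)$. We repeat two kinds of trial.

The first samples from the classes $(3,a)$, $(5,a)$ and $(7,a)$. If one of them is rich, this yields a prime $m$ with inverse polynomial probability.

The second picks a random unit $a'$ modulo $r$, and samples one integer from $(3,a')$ and one from $(5,a/a')$. Suppose that none of the first three classes is rich. Then an exceptional character $\chi=\chi_8\chi_r$ exists, and
\[
 \chi_8(3)=\chi_8(5)=\chi_8(7)=\chi_r(a).
\]
Since $3\cdot5\equiv7\pmod8$, this common value is $1$. So $\chi_8$ is trivial, $\chi_r$ is non-trivial and $\chi_r(a)=1$. Half of all $a'$ have $\chi_r(a')=-1$, and for them both sampled classes are rich. The trial then yields two suitable primes with inverse polynomial probability.
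\end{proof}

\subsection{Relations modulo squares}

\begin{proof}[Proof of Lemma~\ref{lem:squares}]
We use induction along the tower $\QQ\subset\QQ(\sqrt{-1})\subset\QQ(\zeta)\subset E$ of quadratic extensions. Over $\QQ$, apply factor refinement. The non-square base elements, together with $-1$, are independent modulo squares, so the problem is one of linear algebra.

Now let the given elements lie in a quadratic extension $F(\sqrt x)$ of a field $F$ already treated. A product of them can be a square only if its norm is a square in $F$. Compute a basis for the space of subsets whose product has this property. By~\eqref{eq:denest}, each corresponding product equals a computable element of $F^*$ times a square of $F(\sqrt x)$. An element $e\in F^*$ is a square in $F(\sqrt x)$ exactly when $e$ or $ex$ is a square in $F$. So a second call to the algorithm for $F$ finds all relations. The tower has bounded height, so the total time is polynomial.
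\end{proof}

\end{document}
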